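\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rings}{\mathcal{R}}

\title{The Message Complexity of\\ Time-Bounded Leader Election in Synchronous Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frederickson and Lynch (STOC 1984, JACM 1987) proved that deterministic leader election in a synchronous ring of $n$ nodes needs $\Omega(n\log n)$ messages if the running time is bounded and the identifier space is large enough for Ramsey's theorem to apply. Without a time bound, $O(n)$ messages suffice. These results leave open the usual case of polynomially many identifiers and linear time.

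We show that the answer in this case is $\Theta(n\sqrt{\log n})$. More generally, for identifiers from $\{1,\dots,N\}$ with any $N>n$, and for any time bound $T\ge 2n$, the message complexity on rings of known size is
\[
\Theta\left(n\left\lceil\min\left\{\log n,\ \sqrt{\log S},\ \frac{\log S}{\log (T/n)}\right\}\right\rceil\right),
\qquad\text{where } S=N-n+1.
\]
In particular, $T^{\Theta(\log n)}$ identifiers are necessary and sufficient for the bound of Frederickson and Lynch to hold. Our lower bound allows messages of unbounded size. Its proof uses a theorem of Borsuk--Ulam type in place of Ramsey's theorem, and so it applies even when almost every identifier occurs in the ring.
\end{abstract}

\section{Introduction}

Leader election in a ring is one of the oldest problems in distributed computing~\cite{LL77,Lyn96}. In an asynchronous ring of $n$ nodes, $\Theta(n\log n)$ messages are necessary and sufficient~\cite{Bod91,Bur80,HS80}. A synchronous ring is different because \emph{silence} carries information. If each node waits for a time that depends on its identifier, then $O(n)$ messages suffice~\cite{FL87,Vit84}, at the price of a long running time.

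Frederickson and Lynch~\cite{FL87} showed that some such price must be paid. They proved an $\Omega(n\log n)$ message lower bound for comparison-based algorithms, and extended it to all $T$-round algorithms whose identifiers come from a set of size at least $f(n,T)$. The function $f$ arises from Ramsey's theorem for hypergraphs and grows extremely fast, so the extension says nothing about identifiers of $O(\log n)$ bits. How many messages are needed to elect a leader in $O(n)$ rounds with such identifiers? To the best of our knowledge, every answer between $n$ and $n\log n$ has remained possible. We answer this question, and determine the whole tradeoff between messages, time, and the number of identifiers.

\subsection{Model}

The network is a cycle of $n\ge3$ nodes with distinct identifiers from $[N]=\{1,\dots,N\}$. The nodes know $n$, $N$, and a time bound $T$, and they start simultaneously. In each round, a node may send one message to each neighbor. We count only messages that are actually sent. All algorithms are \emph{deterministic}, and they may operate on identifiers in any way.

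\paragraph{Message size and orientation} Our lower bounds allow messages of unbounded size, and they hold on \emph{oriented} rings, where the nodes agree on left and right. Our algorithm needs no orientation and uses messages of $O(\log N)$ bits. Thus neither choice affects the asymptotic complexity.

\subsection{Problem}

In \emph{leader election}, each node outputs at the end of round $T$ whether it is the leader, and exactly one node must say that it is. Our lower bounds require nothing more. Our algorithm elects the node with the smallest identifier and tells this identifier to every node.

\paragraph{Message complexity} Let $M(n,N,T)$ be the smallest worst-case number of messages sent by a $T$-round leader election algorithm. If $N=n$, then node $1$ can be elected with no communication, so we always assume $N>n$. We use the parameters
\[
S=N-n+1\qquad\text{and}\qquad \tau=T/n.
\]
Here $S$ is the number of possible values of the smallest identifier in the ring. Every algorithm needs $\Omega(n)$ rounds (Corollary~\ref{cor:linear}), so $\tau$ is, up to a constant, the slowdown relative to the optimal time. Logarithms are to base two.

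\subsection{Our Contributions}

Our main result is a lower bound that holds for small identifier spaces.

\begin{theorem}\label{thm:lb}
Let $T\ge n$, and let $k\ge1$ be an integer such that $n\ge 2^{9k}$ and $S\ge(2^{60k}\tau)^k$. Then $M(n,N,T)\ge kn/128$.
\end{theorem}

We match it with an algorithm whose conditions have the same form.

\begin{theorem}\label{thm:ub}
Let $T\ge 2n$, and let $k\ge1$ be an integer such that $n\le 2^{2k}$ or $S\le(2^{k}\tau)^k$. Then $M(n,N,T)\le 10kn$.
\end{theorem}

Together with an elementary linear lower bound, the two theorems determine the message complexity up to an absolute constant factor.

\begin{corollary}\label{cor:main}
For all $n\ge3$, $N>n$, and $T\ge2n$,
\[
M(n,N,T)=\Theta(n\lceil\mu\rceil),\qquad\text{where}\quad
\mu=\min\left\{\log n,\ \sqrt{\log S},\ \frac{\log S}{\log\tau}\right\}.
\]
\end{corollary}

\begin{proof}
For $k=\lceil\mu\rceil$, we have $n\le2^k$, $S\le 2^{k^2}$, or $S\le\tau^k$, so Theorem~\ref{thm:ub} gives the upper bound. If $\mu<9$, the lower bound follows from $M(n,N,T)\ge n/25$ (Corollary~\ref{cor:linear}). Otherwise let $k=\lfloor\mu/9\rfloor$. Then $9k\le\log n$ and $60k^2+k\log\tau\le(\frac{60}{81}+\frac19)\log S\le\log S$, so Theorem~\ref{thm:lb} applies.
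\end{proof}

Table~\ref{tab:results} compares this bound with earlier ones. We discuss three consequences.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Identifiers & Rounds & Messages & Reference\\
\hline
any $N$ & $O(n)$ & $O(n\log n)$ & \cite{HS80}\\
any $N$ & $O(knN^{1/k})$ & $O(kn)$ & \cite{LSUZ87}\\
$N\ge f(n,T)$ & $T$ & $\Omega(n\log n)$ & \cite{FL87}\\
\hline
$n+n^{\Omega(1)}\le N\le n^{O(1)}$ & $2n\le T\le O(n)$ & $\Theta(n\sqrt{\log n})$ & Corollary~\ref{cor:poly}\\
$N\ge T^{\Omega(\log n)}$ & $T\ge 2n$ & $\Theta(n\log n)$ & Corollary~\ref{cor:extremes}\\
any $N>n$ & $T\ge2n$ & $\Theta(n\lceil\mu\rceil)$ & Corollary~\ref{cor:main}\\
\hline
\end{tabular}
\caption{Deterministic leader election in a synchronous ring of known size.}
\label{tab:results}
\end{table}

\paragraph{Polynomial identifiers and linear time} In the standard setting, neither of the classical bounds $n$ and $n\log n$ is the right one.

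\begin{corollary}\label{cor:poly}
Fix $\varepsilon>0$ and $c>1$. If $n+n^\varepsilon\le N\le n^c$ and $2n\le T\le n\cdot 2^{\sqrt{\log n}}$, then $M(n,N,T)=\Theta(n\sqrt{\log n})$.
\end{corollary}

For example, identifiers from $[2n]$, or even from $[n+\lceil\sqrt n\rceil]$, are asymptotically no more helpful than identifiers from $[n^{10}]$.

\paragraph{The two ends of the tradeoff} Corollary~\ref{cor:main} also says when each classical bound is the truth.

\begin{corollary}\label{cor:extremes}
Let $n\to\infty$, with $N>n$ and $T\ge2n$ depending on $n$. Then $M(n,N,T)=\Theta(n\log n)$ if and only if $S\ge T^{\Omega(\log n)}$, and $M(n,N,T)=\Theta(n)$ if and only if $T\ge n\cdot S^{\Omega(1)}$.
\end{corollary}

Thus the function $f(n,T)$ of Frederickson and Lynch can be taken to be $T^{\Theta(\log n)}$, and it cannot be taken to be $T^{o(\log n)}$.

\paragraph{Simultaneous optimality} In a network with diameter $D$ and edge set $E$, the natural targets for leader election are $O(D)$ rounds and $O(|E|)$ messages~\cite{KPPRT15}. With polynomial identifiers, no deterministic algorithm meets both. Indeed, on a ring, $O(|E|)$ messages force $D^{1+\Omega(1)}$ rounds. A randomized algorithm meets both targets in expectation on rings of known size~\cite{IR90}, so randomness is necessary here. Our lower bounds apply equally to constructing a spanning tree, since the left endpoint of the omitted edge can serve as the leader.

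\subsection{Additional Related Work}

Many papers have improved the running time of synchronous election with few messages or bits~\cite{BT90,Gaf85,LSUZ87,OS97}. Schmeltz~\cite{Sch91} proved tradeoffs between time and the number of \emph{bits}. Our lower bound concerns the number of \emph{messages}, each of which may contain everything that its sender knows.

The work closest to ours in technique is that of Kutten, Robinson, Tan, and Zhu~\cite{KRTZ23} on synchronous complete networks. Without Ramsey's theorem, they proved an $\Omega(n\log n)$ message lower bound for $T$-round algorithms with $n^{\log n}T^{\log n-1}$ identifiers. Two ideas from their paper have counterparts in ours: discarding sets of identifiers that become expensive early, and keeping many disjoint sets that become active at the same time. Their adversary keeps groups of nodes isolated by choosing the port connections, which is not possible in a ring.

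For asynchronous rings of known size, Bodlaender~\cite{Bod91} proved an $\Omega(n\log n)$ message lower bound with only $cn$ identifiers, for any constant $c>1$. Chalopin, Chang, Di Luna, and Zhou~\cite{CCDZ26} recently determined the bit complexity on asynchronous oriented rings of unknown size. Like the asynchronous lower bound of Burns~\cite{Bur80}, our proof assembles long expensive segments from short ones, but it has no scheduler to delay the messages between them.

Our use of topology follows the proofs of Kneser-type theorems by Lov\'asz~\cite{Lov78} and by Alon, Frankl, and Lov\'asz~\cite{AFL86}. The particular tools come from work on the topological Tverberg theorem~\cite{BSS81,Oza87,Vol96}. In distributed computing, topological methods are best known for their role in fault-tolerant computability~\cite{HKR14}.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes terminology, proves the linear lower bounds, and states the two topological theorems that we use. Section~\ref{sec:overview} explains the proofs informally. Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb}, and Theorem~\ref{thm:ub} in Section~\ref{sec:ub}. Section~\ref{sec:conclusion} lists open problems.

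\section{Preliminaries}\label{sec:prelim}

Throughout Sections~\ref{sec:prelim} and~\ref{sec:lb}, rings are oriented, and we fix a correct $T$-round leader election algorithm for the parameters $n$ and $N$.

\subsection{Terminology}

A \emph{word} $w$ is a nonempty sequence of distinct identifiers. Its length is $|w|$, and its $i$th entry is $w[i]$. A \emph{ring} is a cyclic sequence of $n$ distinct identifiers, and it determines an execution of the algorithm. We name nodes by their identifiers. If a word $Q$ occurs as a segment of a ring, its \emph{internal edges} are the $|Q|-1$ edges between its consecutive entries.

The \emph{view} of a node after round $t$ consists of its identifier and of what it received from each side, a message or silence, in each of the first $t$ rounds. The view determines what the node sends in the first $t+1$ rounds, and the view after round $T$ determines its output. The \emph{transcript} of an edge through round $t$ records the message or silence in each direction in each of the first $t$ rounds. The following facts are standard.

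\begin{lemma}\label{lem:paste}
Suppose that two rings contain the same segment $Q$.
\begin{enumerate}[label=(\alph*)]
\item If each of two internal edges $f,f'$ of $Q$ has the same transcript through round $t$ in both rings, then each node of $Q$ between $f$ and $f'$ has the same view after round $t$ in both rings.
\item If each node of $Q$ has the same view after round $t$ in both rings, then each internal edge with at least $\Delta\ge1$ nodes of $Q$ on each side has the same transcript through round $\min\{T,t+\Delta\}$ in both rings.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on the round. If the views between $f$ and $f'$ agree after round $i<t$, then these nodes send the same messages in round $i+1$. The messages entering through $f$ and $f'$ agree by assumption, so the views agree after round $i+1$.

For (b), induction on $i$ shows that, after round $t+i$, the views agree at all nodes of $Q$ except possibly the $i$ outermost nodes at each end. For $i\le\Delta-1$, this includes both endpoints of the edge.
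\end{proof}

\subsection{Linear Lower Bounds}

A single unused identifier already forces linear time and a linear number of messages.

\begin{lemma}\label{lem:swap}
Let $\rho\ge0$ be an integer with $4\rho<\lfloor n/2\rfloor$. Then the output of a node is not a function of the segment of $2\rho+1$ identifiers centered at it.
\end{lemma}

\begin{proof}
Suppose that it is, and let $D=\lfloor n/2\rfloor$. Take any ring and number its positions modulo $n$ so that the leader is at position $0$. For each $i\in\{-\rho,\dots,\rho\}$ in turn, exchange the identifiers at positions $i$ and $D+i$. Since some identifier is unused, each exchange can be done in three steps, each of which changes one position and keeps all identifiers distinct.

A step at position $v$ can change outputs only within distance $\rho$ of $v$. Hence, if the position of the leader changes, then its old and new positions are both within distance $\rho$ of $v$. By induction, the leader always stays within distance $2\rho$ of $0$. Indeed, a step at position $i$ cannot move it out of this range, and a step at position $D+i$ cannot move it at all, because $D-3\rho>\rho$.

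In the final ring, position $D$ is the center of the segment that was originally centered at $0$, so it holds a leader. This contradicts $D>2\rho$.
\end{proof}

\begin{corollary}\label{cor:linear}
We have $T\ge\lfloor n/2\rfloor/4$, and the algorithm sends at least $n/25$ messages on some ring.
\end{corollary}

\begin{proof}
The output of a node depends only on the identifiers within distance $T$, which gives the first claim. Let $M$ be the worst-case number of messages. Lemma~\ref{lem:swap} with $\rho=0$ gives $M\ge1$.

Let $\rho=2M+1$, and suppose that $4\rho<\lfloor n/2\rfloor$. If two rings share a segment of $2\rho+1$ nodes, then on each side of its center some internal edge is silent throughout both executions. By Lemma~\ref{lem:paste}(a), the center has the same output in both. This contradicts Lemma~\ref{lem:swap}. Hence $8M+4\ge(n-1)/2$, so $n\le16M+9\le25M$.
\end{proof}

\subsection{Topological Tools}

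Let $X_{N,m}$ be the space of $m$-tuples of probability distributions on $[N]$ with pairwise disjoint supports. This is the $m$-fold deleted product of the simplex with $N$ vertices.

\begin{theorem}[B\'ar\'any, Shlosman, and Sz\H{u}cs~\cite{BSS81}; see {\cite[Theorem~3.4]{BZ17}}]\label{thm:bss}
For $1\le m\le N$, the space $X_{N,m}$ is an $(N-m-1)$-connected finite CW complex.
\end{theorem}

An action of a group is \emph{fixed-point free} if no point is fixed by the entire group.

\begin{theorem}[Volovikov~\cite{Vol96}; see also \"Ozaydin~\cite{Oza87}]\label{thm:vol}
Let the additive group $G=\F_2^a$, $a\ge1$, have fixed-point free actions on a $c$-connected finite CW complex $X$ and on the $c$-dimensional sphere. Then there is no continuous $G$-equivariant map from $X$ to this sphere.
\end{theorem}

We use these theorems only through the following standard consequence. For $m=r|G|$, write a point of $X_{N,m}$ as $q=(q_{g,i})_{g\in G,\,i\in[r]}$, and let $h\in G$ act by $(h\cdot q)_{g,i}=q_{g+h,i}$.

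\begin{lemma}\label{lem:coincidence}
Let $G=\F_2^a$ with $a\ge1$, let $m=r|G|$, and let $F\colon X_{N,m}\to\R^d$ be continuous, where $d\ge1$. If $N-m\ge d|G|$, then some $q\in X_{N,m}$ satisfies $F(h\cdot q)=F(q)$ for all $h\in G$.
\end{lemma}

\begin{proof}
Let $V$ be the space of vectors $(v_h)_{h\in G}\in(\R^d)^G$ with $\sum_h v_h=0$. The group acts on $V$ by translating the index, and it fixes no nonzero vector. The map
\[
q\ \mapsto\ \Bigl(F(h\cdot q)-\frac1{|G|}\sum_{g\in G}F(g\cdot q)\Bigr)_{h\in G}
\]
from $X_{N,m}$ to $V$ is continuous and equivariant. If it had no zero, normalizing it would give an equivariant map to the unit sphere of $V$, whose dimension is $d(|G|-1)-1\le N-m-1$. The action on $X_{N,m}$ is free, because the supports are disjoint. This contradicts Theorems~\ref{thm:bss} and~\ref{thm:vol}.
\end{proof}

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not depend on it.

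\subsection{The Lower Bound}

We cut the ring into $2^{\Theta(k)}$ long words and merge them in $k$ levels. Each level forces $\Omega(n)$ messages in a new interval of time.

\paragraph{Silent edges stop information} Suppose that we have a pool of words, and that up to time $t$ the transcript between two adjacent words depends only on those two words. Call a word \emph{heavy} once half of its edges have carried a message after time $t$. If a word is not heavy in either of two executions, then one of its edges has been silent in both, and no difference between the executions has crossed that edge. Thus behavior stays local until some word becomes heavy. It cannot stay local until the end, since we could then paste two leaders into one ring.

\paragraph{Many identifiers} Suppose first that the pool consists of a very large number of disjoint words, of which $x$ form a ring. Divide time into about $\tau x$ \emph{epochs}, each so short that information crosses at most one word. Go through the epochs in order. Whenever a word can become heavy, remove it from the pool together with a constant-size window around it. By the previous paragraph, most of the pool is eventually removed. Hence many disjoint windows become heavy in the \emph{same} epoch, and none of them is disturbed earlier. These windows form the next pool, and every ring built from them pays $\Omega(n)$ new messages.

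Each level shrinks the pool by a factor of $O(\tau x)$. Since $x\le2^{O(k)}$, the total loss is $(2^{O(k)}\tau)^k$. For constant $\tau$ this is $2^{O(k^2)}$, which explains the square root in Corollary~\ref{cor:main}.

\paragraph{Few identifiers} A large disjoint pool exists only if $N$ is much larger than $n$. To see what can replace it, suppose that the epoch depended only on the set of identifiers in a window. We would then be looking for $x$ disjoint $\ell$-subsets of $[N]$ with the same color, among $K$ colors. Counting disjoint sets finds them when $N$ is about $Kx\ell$. The theorem of Alon, Frankl, and Lov\'asz~\cite{AFL86} finds them as soon as $N\ge x\ell+(K-1)(x-1)$. Topology thus turns a multiplicative loss into an additive one.

In our setting the epoch also depends on the rest of the pool, and the argument must be repeated $k$ times. We therefore replace the pool by $x$ \emph{slots}, each holding a weighted family of words, where different slots use disjoint identifiers. The slots are indexed by a vector space over $\F_2$. For each epoch and each window of slots, we record the total weight of the rings in which that window is heavy. If these numbers are invariant under translations of the slots, then one heavy window yields $\Omega(x)$ disjoint heavy windows in the same epoch.

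The weights at the next level are polynomials in the current weights. We can therefore list in advance all the numbers that any of the $k$ levels might need. There are $(2^{O(k)}\tau)^k$ of them, and one application of Lemma~\ref{lem:coincidence} makes all of them invariant.

\subsection{The Upper Bound}

Waiting is expensive because a signal needs about $n$ rounds to cross the ring. At distance $n/2^{\Theta(k)}$, however, there is time for $2^k\tau$ waiting steps, repeated $k$ times. This lets nearby candidates compare $k$ digits in base $2^k\tau$, at a cost of $O(n)$ messages per digit. Only $2^{O(k)}$ candidates survive, and $O(k)$ ordinary doubling phases finish the election.

\section{The Lower Bound}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}, and we fix $k$ as in its statement. Section~\ref{sec:hard} defines the families of rings that we consider, and Section~\ref{sec:local} shows that they behave locally until a word becomes heavy. Section~\ref{sec:balance} defines the symmetry condition, Section~\ref{sec:step} proves the inductive step, and Section~\ref{sec:lbproof} completes the proof.

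\subsection{Hard Instances}\label{sec:hard}

For each \emph{level} $j\in\{0,\dots,k\}$, let
\[
G_j=\F_2^{5(k-j)+1}\qquad\text{and}\qquad x_j=|G_j|=2\cdot32^{k-j}.
\]
The elements of $G_j$ are called \emph{slots}. Let $\ell_j$ be an integer nearest to $n/x_j$, and let $W_j$ be the set of all words of length $\ell_j-1$, $\ell_j$, or $\ell_j+1$. The three lengths allow us to treat every $n$. Since $n/x_j\ge2^{4k-1}\ge8$, we have
\begin{equation}\label{eq:lengths}
|n-x_j\ell_j|\le\frac{x_j}{2},\qquad
\ell_j-2\ge\frac{n}{2x_j},\qquad
|\ell_{j+1}-32\ell_j|\le16\quad(j<k).
\end{equation}
The last inequality holds because its left side is an integer that is at most $\frac12+\frac{32}{2}$.

\begin{definition}[Weightings]
A \emph{weighting} of level $j$ is any function $p\colon G_j\times W_j\to\R$. A word $w$ is \emph{available} in slot $g$ if $p(g,w)>0$. The weighting is \emph{valid} if it is nonnegative and satisfies the following conditions.
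\begin{enumerate}[label=(V\arabic*)]
\item Words available in different slots have no identifier in common.
\item Every slot has an available word of each of the three lengths.
\end{enumerate}
\end{definition}

\begin{definition}[Layouts]
A \emph{layout} of level $j$ is a sequence $\Lambda=((g_1,w_1),\dots,(g_{x_j},w_{x_j}))$ in which $g_1,\dots,g_{x_j}$ is an ordering of $G_j$, each $w_i$ lies in $W_j$, and the concatenation $w_1\cdots w_{x_j}$ is a word of length $n$. The \emph{ring of $\Lambda$} is obtained by closing this word into a cycle. For a weighting $p$, let $p(\Lambda)=\prod_i p(g_i,w_i)$. If $p$ is valid, a \emph{$p$-layout} is a layout with $p(\Lambda)>0$, and $\Rings(p)$ is the set of rings of $p$-layouts.
\end{definition}

The slots of a layout may appear in any order. In particular, a cyclic shift of a $p$-layout is a $p$-layout with the same ring. When we say that words of a layout are consecutive, we mean this cyclically and from left to right.

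\begin{observation}\label{obs:complete}
Let $p$ be a valid weighting of level $j$, let $g_1,\dots,g_c$ be distinct slots, and let $w_i$ be available in $g_i$ for $1\le i\le a$, where $0\le a\le c$. If an integer $\lambda$ satisfies $|\lambda-c\ell_j|\le c-2a$, then there are words $w_i$ available in $g_i$, for $a<i\le c$, such that $w_1\cdots w_c$ is a word of length $\lambda$.
\end{observation}

\begin{proof}
The total length of the given words differs from $a\ell_j$ by at most $a$. The length still needed therefore differs from $(c-a)\ell_j$ by at most $c-a$, and (V2) lets us realize it. The identifiers are distinct by (V1).
\end{proof}

Taking $a=0$, $c=x_j$, and $\lambda=n$ shows that $\Rings(p)\ne\emptyset$ for every valid $p$.

\subsection{Locality}\label{sec:local}

\begin{definition}[Local weightings]
Let $0\le t\le T$. A valid weighting $p$ is \emph{$t$-local} if, whenever the same two words $v,w$ are consecutive in two $p$-layouts, the edge joining the end of $v$ to the start of $w$ has the same transcript through round $t$ in both rings.
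\end{definition}

Every valid weighting is $0$-local.

\begin{definition}[Heavy words]
A word $w$ of a layout is \emph{$(t,t']$-heavy} if, in the ring of that layout, at least $(|w|-1)/2$ internal edges of $w$ carry a message in some round of the interval $(t,t']$.
\end{definition}

\begin{lemma}\label{lem:window}
Let $p$ be a valid $t$-local weighting of level $j<k$. Let $t\le t^*\le T$, and suppose that no word of any $p$-layout is $(t,t^*]$-heavy. If the same words $w_1,\dots,w_7$ are consecutive in two $p$-layouts, then the following hold for the two rings.
\begin{enumerate}[label=(\alph*)]
\item Each node of $w_3w_4w_5$ has the same view after round $t^*$.
\item Each edge incident to a node of $w_4$ has the same transcript through round $\min\{T,t^*+\ell_j-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $t$-locality, the edge between $w_1$ and $w_2$ has the same transcript through round $t$ in both rings, and so does the edge between $w_6$ and $w_7$. By Lemma~\ref{lem:paste}(a), the views in $w_2\cdots w_6$ agree after round $t$. Hence the transcripts of all internal edges of $w_2$ and $w_6$ agree through round $t$.

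In each ring, fewer than half of the internal edges of $w_2$ carry a message during $(t,t^*]$. So some internal edge $f$ of $w_2$ is silent during $(t,t^*]$ in both rings, and its transcripts agree through round $t^*$. The same holds for some internal edge $f'$ of $w_6$. Lemma~\ref{lem:paste}(a), applied to $f$ and $f'$, gives (a). Since $|w_3|,|w_5|\ge\ell_j-1$, Lemma~\ref{lem:paste}(b) with $Q=w_3w_4w_5$ gives (b).
\end{proof}

\subsection{Balanced Weightings}\label{sec:balance}

Fix a level $j<k$ and a time $t\in\{0,\dots,T\}$. Most of the notation below suppresses the dependence on $j$ and $t$. The group $G_j$ acts on weightings by
\[
(h\cdot p)(g,w)=p(g+h,w).
\]

\paragraph{Patterns} A \emph{pattern} is a sequence $e=(e_1,\dots,e_7)$ of distinct slots of $G_j$. Its translate by $h\in G_j$ is $e+h=(e_1+h,\dots,e_7+h)$. The next lemma partitions the slots into groups of $32$, each of which begins with a translate of $e$.

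\begin{lemma}\label{lem:tile}
For every pattern $e$, there are slots $e_8,\dots,e_{32}$ and an injective linear map $\iota_e\colon G_{j+1}\to G_j$ such that $(i,g)\mapsto e_i+\iota_e(g)$ is a bijection from $[32]\times G_{j+1}$ to $G_j$.
\end{lemma}

\begin{proof}
A uniformly random linear map $G_j\to\F_2^5$ identifies two given distinct slots with probability $1/32$. Since $\binom72<32$, some linear map is injective on $\{e_1,\dots,e_7\}$. Its kernel contains a subspace $H$ of codimension exactly $5$ in $G_j$, and $e_1,\dots,e_7$ lie in distinct cosets of $H$. Let $e_8,\dots,e_{32}$ represent the other cosets, and let $\iota_e$ be an isomorphism from $G_{j+1}$ onto $H$.
\end{proof}

We fix one such choice for each pattern.

\paragraph{Events} Let $K=\lceil T/(\ell_j-1)\rceil$, and define the ends of the epochs by
\[
t_s=\min\{T,\ t+s(\ell_j-1)\}\qquad(0\le s\le K).
\]
Thus $t_0=t$ and $t_K=T$. For $s\in[K]$, let $A_s$ be the set of layouts of level $j$ whose fourth word is $(t,t_s]$-heavy. Let $A_{K+1}$ be the set of layouts of level $j$ whose fourth word contains the leader. These sets depend on the algorithm, but not on any weighting.

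For $s\in[K+1]$, a pattern $e$, and $w_1,\dots,w_7\in W_j$, define
\begin{align*}
\omega_{s,e}(p;w_1,\dots,w_7)&=\sum_{\substack{\Lambda\in A_s\text{ beginning with}\\ (e_1,w_1),\dots,(e_7,w_7)}}p(\Lambda),\\
\varphi_{s,e}(p)&=\sum_{w_1,\dots,w_7\in W_j}\omega_{s,e}(p;w_1,\dots,w_7).
\end{align*}
For valid $p$, we have $\varphi_{s,e}(p)>0$ if and only if some $p$-layout in $A_s$ begins with the slots $e$.

\paragraph{Merging} For $s\in[K]$ and a pattern $e$, define a weighting $B_{s,e}(p)$ of level $j+1$ by
\begin{equation}\label{eq:merge}
B_{s,e}(p)(g,U)=\sum_{U=w_1\cdots w_{32}}\ \omega_{s,\,e+\iota_e(g)}(p;w_1,\dots,w_7)\prod_{i=8}^{32}p\bigl(e_i+\iota_e(g),w_i\bigr).
\end{equation}
Here $g\in G_{j+1}$ and $U\in W_{j+1}$, and the sum ranges over all ways of cutting $U$ into $32$ words of $W_j$. Informally, a merged word consists of a window whose middle word can be heavy, followed by $25$ further words.

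The maps $\omega_{s,e}$, $\varphi_{s,e}$, and $B_{s,e}$ are polynomial in $p$. They are defined for all weightings, whether valid or not.

\begin{observation}\label{obs:equivariant}
For every weighting $p$ of level $j$, every $h\in G_j$, and every $h'\in G_{j+1}$,
\[
\varphi_{s,e}(h\cdot p)=\varphi_{s,e+h}(p)\qquad\text{and}\qquad
B_{s,e}\bigl(\iota_e(h')\cdot p\bigr)=h'\cdot B_{s,e}(p).
\]
\end{observation}

\begin{proof}
Let $\Lambda+h$ be obtained by adding $h$ to every slot of a layout $\Lambda$. It has the same sequence of words as $\Lambda$, so it lies in $A_s$ if and only if $\Lambda$ does. Moreover, $(h\cdot p)(\Lambda)=p(\Lambda+h)$. Hence $\omega_{s,e}(h\cdot p;\,\cdot\,)=\omega_{s,e+h}(p;\,\cdot\,)$, which gives the first identity. Substituting this into \eqref{eq:merge} and using $\iota_e(g)+\iota_e(h')=\iota_e(g+h')$ gives the second.
\end{proof}

\paragraph{The test map} We define polynomial maps $F_{j,t}$ from weightings of level $j$ to $\R^{d_j}$, for all $t$ at once, by downward induction on $j$. At level $k$, let $d_k=0$, so that $F_{k,t}$ is the empty list. For $j<k$, let $F_{j,t}(p)$ be the list of
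\begin{itemize}
\item the numbers $\varphi_{s,e}(p)$, for all $s\in[K+1]$ and all patterns $e$, and
\item the vectors $F_{j+1,t_s}(B_{s,e}(p))$, for all $s\in[K]$ and all patterns $e$.
\end{itemize}
The dimension $d_j$ does not depend on $t$. There are at most $x_j^7$ patterns, and \eqref{eq:lengths} gives $K+2\le2\tau x_j+3\le3\tau x_j$. Therefore $d_j+1\le x_j^7(K+2)(d_{j+1}+1)\le3\tau x_0^8(d_{j+1}+1)$, and so
\begin{equation}\label{eq:dimension}
d_0+1\le(3\tau x_0^8)^k.
\end{equation}

\begin{definition}[Balanced weightings]
A weighting $p$ of level $j\le k$ is \emph{$t$-balanced} if $F_{j,t}(h\cdot p)=F_{j,t}(p)$ for all $h\in G_j$.
\end{definition}

\subsection{The Inductive Step}\label{sec:step}

\begin{lemma}\label{lem:step}
Let $j<k$, and let $p$ be a valid, $t$-local, $t$-balanced weighting of level $j$. Then there are a time $t'$ with $t\le t'\le T$ and a valid, $t'$-local, $t'$-balanced weighting $p'$ of level $j+1$ such that $\Rings(p')\subseteq\Rings(p)$ and every ring in $\Rings(p')$ sends at least $n/128$ messages during $(t,t']$.
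\end{lemma}

\begin{proof}
Some $p$-layout exists, and after a cyclic shift its fourth word contains the leader. So $\varphi_{K+1,e}(p)>0$ for some pattern $e$. Let $s\in[K+1]$ be the \emph{smallest} index such that $\varphi_{s,e}(p)>0$ for some pattern $e$, and fix such a pattern. We first record two facts.
\begin{enumerate}[label=(F\arabic*)]
\item No word of any $p$-layout is $(t,t_{s-1}]$-heavy.
\item We have $\varphi_{s,e+h}(p)>0$ for every $h\in G_j$.
\end{enumerate}
For $s=1$, (F1) holds because the interval is empty and every word of $W_j$ has an internal edge. For $s>1$, a heavy word could be shifted to the fourth position. This would give a $p$-layout in $A_{s-1}$, contrary to the choice of $s$. For (F2), Observation~\ref{obs:equivariant} and the balance of $p$ give $\varphi_{s,e+h}(p)=\varphi_{s,e}(h\cdot p)=\varphi_{s,e}(p)$.

By (F1), we may apply Lemma~\ref{lem:window} with $t^*=t_{s-1}$.

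\paragraph{Some word becomes heavy} We claim that $s\le K$. Suppose instead that $s=K+1$, so $t^*=T$. Choose a nonzero $g\in G_{j+1}$. By Lemma~\ref{lem:tile}, the patterns $e$ and $e+\iota_e(g)$ have no slot in common. By (F2), each of them begins a $p$-layout whose fourth word contains the leader. Let $v_1,\dots,v_7$ and $w_1,\dots,w_7$ be the first seven words of these two layouts.

These $14$ words are available in distinct slots. Since $x_j\ge64$, \eqref{eq:lengths} gives $|n-x_j\ell_j|\le x_j/2\le x_j-28$. By Observation~\ref{obs:complete}, some $p$-layout begins with the words $v_1,\dots,v_7,w_1,\dots,w_7$. By Lemma~\ref{lem:window}(a), its ring has one leader in $v_4$ and another in $w_4$, which is a contradiction.

Hence $s\le K$, and we define
\[
t'=t_s\qquad\text{and}\qquad p'=B_{s,e}(p).
\]
Since $t'=\min\{T,t^*+\ell_j-1\}$, Lemma~\ref{lem:window}(b) applies to transcripts through round $t'$.

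\paragraph{Validity} All terms in \eqref{eq:merge} are nonnegative. A word available to $p'$ in slot $g$ is a concatenation of words available to $p$ in the slots $e_i+\iota_e(g)$, $i\in[32]$. By Lemma~\ref{lem:tile}, different $g$ use disjoint sets of slots, so (V1) for $p$ implies (V1) for $p'$.

For (V2), fix $g\in G_{j+1}$ and $\lambda\in\{\ell_{j+1}-1,\ell_{j+1},\ell_{j+1}+1\}$. By (F2), there are words $w_1,\dots,w_7$ with $\omega_{s,e+\iota_e(g)}(p;w_1,\dots,w_7)>0$. By \eqref{eq:lengths}, $|\lambda-32\ell_j|\le17\le32-2\cdot7$. Observation~\ref{obs:complete}, applied to the slots $e_i+\iota_e(g)$, extends these seven words to a word $U=w_1\cdots w_{32}$ of length $\lambda$. The corresponding term of \eqref{eq:merge} is positive, so $U$ is available in $g$.

\paragraph{Expanding layouts} Each word $U$ available to $p'$ is available in exactly one slot $g$. Fix one cutting $U=w_1\cdots w_{32}$ whose term in \eqref{eq:merge} is positive, and call $w_1,\dots,w_{32}$ the \emph{pieces} of $U$. Given a $p'$-layout, replace each entry $(g,U)$ by the $32$ entries $(e_i+\iota_e(g),w_i)$. By Lemma~\ref{lem:tile}, every slot of $G_j$ then occurs exactly once. The result is a $p$-layout with the same ring, which we call the \emph{expansion}. In particular, $\Rings(p')\subseteq\Rings(p)$.

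\paragraph{Locality} Suppose that the words $U,V$ are consecutive in two $p'$-layouts. The last four pieces of $U$ and the first three pieces of $V$ are then consecutive in both expansions. The edge from $U$ to $V$ is incident to the fourth of these seven words. By Lemma~\ref{lem:window}(b), its transcripts agree through round $t'$. So $p'$ is $t'$-local.

\paragraph{Messages} Consider any word $U$ of any $p'$-layout, and let $w_1,\dots,w_7$ be its first seven pieces. Since the chosen term of \eqref{eq:merge} is positive, some $p$-layout in $A_s$ begins with these seven words, and $w_4$ is $(t,t']$-heavy in it. The same seven words are consecutive in the expansion of the given $p'$-layout. By Lemma~\ref{lem:window}(b), $w_4$ is $(t,t']$-heavy there as well.

Thus at least $(\ell_j-2)/2$ messages cross internal edges of $U$ during $(t,t']$. Summing over the $x_{j+1}$ words of the layout and using \eqref{eq:lengths}, the number of messages sent during $(t,t']$ is at least
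\[
x_{j+1}\cdot\frac{\ell_j-2}{2}\ \ge\ \frac{x_j}{32}\cdot\frac{n}{4x_j}\ =\ \frac{n}{128}.
\]

\paragraph{Balance} For every $h'\in G_{j+1}$,
\[
F_{j+1,t'}(h'\cdot p')
=F_{j+1,t_s}\bigl(B_{s,e}(\iota_e(h')\cdot p)\bigr)
=F_{j+1,t_s}\bigl(B_{s,e}(p)\bigr)
=F_{j+1,t'}(p').
\]
The first equality is Observation~\ref{obs:equivariant}. The second holds because $p$ is $t$-balanced and $F_{j+1,t_s}\circ B_{s,e}$ is part of the list $F_{j,t}$. So $p'$ is $t'$-balanced.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}\label{sec:lbproof}

It remains to start the induction. This is the only place where we use topology.

\begin{lemma}\label{lem:base}
There is a valid $0$-balanced weighting of level $0$.
\end{lemma}

\begin{proof}
Let $r=\ell_0+1$ and $m=rx_0$. By \eqref{eq:lengths}, $m\le n+3x_0/2$. For $q=(q_{g,i})\in X_{N,m}$, define a weighting of level $0$ by
\[
p_q(g,w)=\prod_{i=1}^{|w|}q_{g,i}(w[i]).
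\]
The distributions $q_{g,i}$ have nonempty and pairwise disjoint supports, so $p_q$ is valid. The map $q\mapsto p_q$ is continuous, and $p_{h\cdot q}=h\cdot p_q$ for all $h\in G_0$.

We check the hypothesis of Lemma~\ref{lem:coincidence}. From $x_0\le2^{6k}$ and \eqref{eq:dimension},
\[
m-n+d_0x_0\ \le\ 2x_0(d_0+1)\ \le\ 2^{6k+1}\,(3\tau\cdot2^{48k})^k\ \le\ 2^{57k^2}\tau^k\ \le\ S/8\ \le\ N-n.
\]
So $N-m\ge d_0|G_0|$. Lemma~\ref{lem:coincidence}, applied to the map $q\mapsto F_{0,0}(p_q)$, gives a point $q$ for which $p_q$ is $0$-balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $p_0$ be the weighting from Lemma~\ref{lem:base}. It is $0$-local. Applying Lemma~\ref{lem:step} $k$ times gives valid weightings $p_1,\dots,p_k$ and times $0=\theta_0\le\theta_1\le\dots\le\theta_k\le T$ such that
\[
\Rings(p_0)\supseteq\Rings(p_1)\supseteq\dots\supseteq\Rings(p_k),
\]
and such that, for each $j\in[k]$, every ring in $\Rings(p_j)$ sends at least $n/128$ messages during $(\theta_{j-1},\theta_j]$. Since $p_k$ is valid, $\Rings(p_k)$ contains a ring. The $k$ intervals are disjoint, so this ring sends at least $kn/128$ messages.
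\end{proof}

\section{The Upper Bound}\label{sec:ub}

Our algorithm combines two classical methods, which we recall in Section~\ref{sec:review}. It is described and analyzed in Section~\ref{sec:ubproof}.

\subsection{Review of Previous Approaches}\label{sec:review}

The first method is \emph{waiting}~\cite{FL87,LSUZ87,Vit84}. Write the identifiers with $k$ digits in base $N^{1/k}$. For each digit in turn, a candidate whose digit is $d$ waits $dn$ rounds. If it has heard nothing by then, it sends a signal that eliminates all candidates with a larger digit. This takes $O(kn)$ messages and $O(knN^{1/k})$ rounds.

The second method is \emph{doubling}~\cite{HS80}. Candidates compare identifiers over distances $1,2,4,\dots$, and only local minima continue. Each distance costs $O(n)$ messages, and all distances together take $O(n)$ rounds.

We use waiting at one short distance, where it is fast, and doubling only above that distance.

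\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:ubproof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $r_i=\lfloor n/2^i\rfloor$, $L=r_{2k+1}$, and $b=\lceil2^k\tau\rceil$. The initial \emph{candidates} are the nodes whose identifier is at most $S$. They include the node $v^*$ with the smallest identifier. To \emph{forward} a message is to send it to the other neighbor in the next round, so no orientation is needed.

\paragraph{Algorithm} There are two stages.
\begin{description}
\item[Waiting] If $L=0$, skip this stage. Otherwise $n>2^{2k}$, and so $S\le b^k$. Each candidate writes its identifier minus one with $k$ digits in base $b$, most significant first. Phase $i\in[k]$ consists of intervals numbered $0,\dots,b-1$, each of $L$ rounds. In interval $d$, the nodes follow three rules.
\begin{enumerate}
\item In the first round, every candidate whose $i$th digit is $d$ \emph{fires}: it sends a token to both neighbors.
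\item A node that did not fire in this interval forwards every token that it receives, until the interval ends.
\item A candidate that receives a token and has not fired in this phase stops being a candidate.
\end{enumerate}
\item[Doubling] For $i=2k,2k-1,\dots,1$, run a phase of $r_i$ rounds, skipping it if $r_i=0$. Every candidate sends its identifier to both neighbors, and all nodes forward these messages until the phase ends. A candidate that received a smaller identifier then stops being a candidate.
\end{description}
The remaining candidate is the leader.

\paragraph{Correctness} Consider a waiting phase. Suppose that $u$ fires in some interval, and that a node $v$ within distance $L$ of $u$ does not fire in that interval. Then $v$ receives a token from the firing node closest to $v$ on a shortest path from $u$. By the third rule, this gives the following property.
\begin{quote}
$(\ast)$ Two nodes within distance $L$ that fire in the same phase fire in the same interval.
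\end{quote}
A candidate survives a phase exactly when it fires in that phase. By $(\ast)$, after phase $i$, any two candidates within distance $L$ agree on their first $i$ digits.

A token travels at most $L$ hops. Hence, if $v^*$ were eliminated in phase $i$, the token would come from a candidate with the same first $i-1$ digits and a smaller $i$th digit, which is impossible. So $v^*$ survives the waiting stage. Since identifiers are distinct, the survivors are at pairwise distance greater than $L=r_{2k+1}$. This also holds when $L=0$.

After doubling phase $i$, the candidates are at pairwise distance greater than $r_i$, and they still include $v^*$. As $r_1=\lfloor n/2\rfloor$ is the diameter, only $v^*$ remains at the end. Every other node receives its identifier in the last phase and recognizes it as the smallest one received.

\paragraph{Messages} In a waiting phase, a token that crosses an edge in a given direction comes from one of the $L$ nodes preceding that edge. If two of these nodes fire, then by $(\ast)$ they fire in the same interval, and the nearer one stops the token of the farther one. So at most one token crosses each edge in each direction, and the phase uses at most $2n$ messages.

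At the start of doubling phase $i$, the candidates are at pairwise distance at least $r_{i+1}+1>n/2^{i+1}$, so there are at most $2^{i+1}$ of them. The phase therefore uses at most $2^{i+1}\cdot2r_i\le4n$ messages. These messages start together and move at the same speed, so no two of them use an edge in the same direction in the same round. The total number of messages is at most $k\cdot2n+2k\cdot4n=10kn$, and each has $O(\log S)$ bits.

\paragraph{Rounds} The waiting stage takes
\[
kbL\ \le\ k\cdot2^{k+1}\tau\cdot\frac{n}{2^{2k+1}}\ =\ \frac{k}{2^k}\,T\ \le\ \frac T2
\]
rounds. The doubling stage takes $\sum_{i=1}^{2k}r_i<n\le T/2$ rounds.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

We have determined, up to a constant factor, the number of messages needed for deterministic leader election in a synchronous ring of known size, for every identifier space and every time bound $T\ge2n$ (Corollary~\ref{cor:main}). With polynomial identifiers and linear time, it is $\Theta(n\sqrt{\log n})$. We have not tried to optimize the constants. The following questions remain.

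\begin{description}
\item[Weaker assumptions] Our algorithm uses the knowledge of $n$ and the simultaneous start. The lower bound continues to hold without these assumptions. Is it still tight?
\item[The fastest algorithms] For $T<2n$, the lower bound for $T=2n$ applies, but our upper bound does not. How does the message complexity grow as $T$ approaches the smallest feasible number of rounds?
\item[General networks] With polynomial identifiers, deterministic election in $O(D)$ rounds cannot always be done with $O(|E|)$ messages. What is the smallest overhead that suffices on all networks?
\end{description}

\end{document}
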